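\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydefn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\im}{\mathrm{i}}
\newcommand{\tpi}{2\pi\im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abar}{\overline{a}}
\newcommand{\ibar}{\overline{\imath}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
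\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Shat}{\widehat{\mathcal{S}}}
\newcommand{\Dsew}{\mathcal{D}_{\mathrm{sew}}}
\newcommand{\Dmax}{\mathcal{D}_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Holomorphic Zhu Recursion on\\ Sewn Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gilroy and Tuite found a formal Zhu recursion on the genus two surface obtained from two tori, and conjectured that its coefficients are holomorphic for every conformal weight $N$. We prove the convergence, basis and holomorphy statements of their conjecture for all $N\ge2$. We disprove its remaining statement, that the generalised Weierstrass function is a global bidifferential, and find the correct transformation law. More generally, we obtain a Zhu recursion with holomorphic coefficients for any finite collection of compact surfaces of positive genus sewn along any connected graph. At genus two we show that the sewing domain is the exact domain of convergence of the recursion, and we determine the maximal domain to which its coefficients continue analytically.
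\end{abstract}

\section{Introduction}
Zhu recursion for a Vertex Operator Algebra (VOA) reduces the number of insertions in a genus one trace function \cite{Z1}. The identity is formal, but its coefficients are Weierstrass functions, and this is what allows analytic conclusions to be drawn from it. A higher genus recursion can be used in the same way only once its coefficients are known to be holomorphic.

Genus two correlation functions can be defined by sewing two tori with a parameter $\epsilon$ \cite{MT1,MT2}. The main theorem of Gilroy and Tuite \cite{GT} is a Zhu recursion in this scheme. Its coefficients are formal series in $\epsilon$, built from the inverse of an infinite matrix that depends on the weight $N$ of the vector being reduced. They treated holomorphy for $N=1$ by classical sewing formulas and for $N=2$ by means of the Heisenberg VOA. They conjectured holomorphy for $N\ge3$, and convergence of the inverse matrix for $N\ge2$.

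Two later developments are close to this question. Tuite and Welby \cite{TW1,TW2} obtained a recursion of any genus in the Schottky scheme, where handles are attached to a sphere, and expressed its coefficients through a Poincar\'e series of Bers \cite{B1}. Related normalised bases of $N$--differentials on Schottky space appear in \cite{McT,T}. Gui \cite{G} proved that sewn correlation functions converge for every $C_2$--cofinite VOA. Neither result decides the conjecture. The coefficients in \cite{GT} are normalised by particular contour integrals in the flat coordinates of the tori, and one has to show that this normalisation does not degenerate anywhere in the sewing domain. We prove this for a general class of sewing schemes.

In Sect.~\ref{sec:review} we recall the formal recursion and the conjecture.

In Sect.~\ref{sec:diff} we construct all $N$--differentials, $N\ge2$, on a surface sewn from components of positive genus. Iterative constructions of this kind are known for $1$--differentials \cite{Y,MT1,GKN,HN}. We show that for $N\ge2$ the iteration is a strict contraction wherever the sewing is defined. The estimate is Poincar\'e's area argument, in the norm used by Ahlfors and Bers \cite{A,B1}.

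Sect.~\ref{sec:zhu} contains our main result, Theorem~\ref{thm:main}. It is a Zhu recursion with holomorphic coefficients for every $N\ge2$, every sewing graph and every VOA, with no cofiniteness or self-duality hypothesis.

In Sect.~\ref{sec:two} we return to two tori. We prove parts (i)--(iii) of the conjecture, and we replace part (iv), which is false, by an explicit quasi-periodicity law.

In Sect.~\ref{sec:sharp} we show that the genus two results are optimal. The radius of convergence in $\epsilon$ is exactly that of the sewing domain, for every $N\ge2$ and every pair of tori. The coefficients continue to a larger domain, on which the tori are sewn along arbitrary Jordan curves, and no further.

\section{Review of Genus Two Zhu Recursion}\label{sec:review}
Throughout the paper $N\ge2$ is an integer and $K=2N-2$. We suppress the dependence on $N$ in the notation. The upper half plane is $\HH$ and the Riemann sphere is $\Chat$.

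\subsection{Elliptic functions and sewn tori}
Let $E_k(\tau)$ be the Eisenstein series of the lattice $\cL=\tpi(\Z\tau\oplus\Z)$, normalised as in \cite{GT}, with $E_k=0$ for odd $k$. Put
\[
P_1(z,\tau)=\frac1z-\sum_{k\ge2}E_k(\tau)z^{k-1},\qquad P_{k+1}=-\frac1k\,\partial_zP_k .
\]
Then $P_k(-z)=(-1)^kP_k(z)$, and $P_k(z)=\sum_{\lambda\in\cL}(z-\lambda)^{-k}$ for $k\ge3$. Also
\begin{equation}\label{eq:P1per}
P_1(z+\tpi)=P_1(z),\qquad P_1(z+\tpi\tau)=P_1(z)-1 .
\end{equation}

For $a=1,2$ let $\cS_a=\C/\cL_a$ have modulus $\tau_a$, and let $D_a$ be the length of a shortest non-zero vector of $\cL_a$. Write $\overline1=2$ and $\overline2=1$. The sewing domain is
\[
\Dsew=\{(\tau_1,\tau_2,\epsilon)\in\HH\times\HH\times\C:\ |\epsilon|<R\},\qquad R=\tfrac14D_1D_2 .
\]
Choose radii $r_a<D_a/2$ with $|\epsilon|<r_1r_2$, and let $\Shat_a$ be $\cS_a$ with the disc $|z_a|\le|\epsilon|/r_{\abar}$ removed. For $\epsilon\ne0$ the relation $z_1z_2=\epsilon$ identifies the annuli $\cA_a=\{|\epsilon|/r_{\abar}<|z_a|<r_a\}$. This gives a genus two surface $\cS^{(2)}$, which does not depend on the radii.

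\subsection{The formal recursion and its coefficients}
Define matrices, a row vector and a column vector, indexed by $m,n\ge1$, by
\begin{gather*}
\Lambda_a(m,n)=\epsilon^{(m+n)/2}(-1)^{n+1}\binom{m+n-1}{n}E_{m+n}(\tau_a),\qquad
\Lt_a(m,n)=\Lambda_a(m,n+K),\\
\widetilde{\mathbb R}(x;m)=\epsilon^{(m+K)/2}P_{m+K+1}(x),\qquad
\mathbb P(x;m)=\epsilon^{m/2}\big(P_m(x)-E_m(\tau_a)\big).
\end{gather*}
Here and below $x\in\Shat_a$, and $P_k(x)$ means $P_k(x,\tau_a)$. Put
\begin{equation}\label{eq:inverse}
\Q(x)=\widetilde{\mathbb R}(x)\big(\mathbbm1-\Lt_{\abar}\Lt_a\big)^{-1},\qquad
\big(\mathbbm1-\Lt_{\abar}\Lt_a\big)^{-1}=\sum_{k\ge0}\big(\Lt_{\abar}\Lt_a\big)^k .
\end{equation}
The coefficients of \cite[Sect.~4.3]{GT} are, with $1\le m\le K-1$,
\begin{align}
\cF_a(x)&=1+\epsilon^{1/2}\big(\Q(x)\Lt_{\abar}\big)(1),\qquad
\cF_{\abar}(x)=(-1)^N\epsilon^{1/2}\,\Q(x)(1),\label{eq:Fa}\\
\cF^\Pi(x;m)&=\epsilon^{m/2}P_{m+1}(x)+\big(\Q(x)\Lt_{\abar}\Lambda_a\big)(m)+\big(\Q(x)\Lambda_{\abar}\big)(K-m),\label{eq:FPi}
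\end{align}
and the generalised Weierstrass functions $\cP_{1+j}=\frac1{j!}\partial_y^j\cP_1$. For $y\in\Shat_a$ and $y\in\Shat_{\abar}$ respectively,
\begin{align}
\cP_1(x,y)&=P_1(x-y)-P_1(x)-\Q(x)\Lt_{\abar}\mathbb P(y)-\big(\Q(x)\Lambda_{\abar}\big)(K),\label{eq:Psame}\\
\cP_1(x,y)&=(-1)^{N+1}\Big[\epsilon^{K/2}P_{K+1}(x)+\Q(x)\mathbb P(y)+\big(\Q(x)\Lt_{\abar}\Lambda_a\big)(K)\Big].\label{eq:Pother}
\end{align}

\begin{theorem}[{\cite[Theorem~4.1]{GT}}]\label{thm:GT}
Let $V$ be of strong CFT--type, and let $v$ be quasi-primary of weight $N$ for Zhu's square bracket structure. Insert $v$ at $x\in\Shat_1$ and $v_1,\dots,v_n\in V$ at points $y_1,\dots,y_n$ on either torus. Then, as formal series,
\begin{align*}
Z^{(2)}_V(v,x;v_1,y_1;\dots;v_n,y_n)={}&\cF_1(x)O_1+\cF_2(x)O_2+\sum_{m=1}^{K-1}\cF^\Pi(x;m)\mathbb X_1(m)\\
&+\sum_{k=1}^n\sum_{j\ge0}\cP_{1+j}(x,y_k)Z^{(2)}_V(\dots;v[j]v_k,y_k;\dots).
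\end{align*}
Here $O_a$ is obtained by inserting the zero mode $o(v)$ in the trace on $\cS_a$, and $\mathbb X_1(m)$ by applying $\epsilon^{-m/2}v[m]$ to the state at the sewing point of $\cS_1$.
\end{theorem}

\begin{conjecture}[{\cite[Conjecture~7.1]{GT}}]\label{conj:GT}
On $\Dsew$:
\begin{enumerate}[(i)]
\item the inverse matrix in \eqref{eq:inverse} converges for $N\ge2$;
\item for $N\ge3$, the $2N-1$ functions \eqref{eq:Fa} and \eqref{eq:FPi} define a basis of holomorphic $N$--differentials;
\item for $N\ge3$, $\cP_1(x,y)$ is holomorphic for $x\ne y$;
\item for $N\ge3$, $\cP_1(x,y)dx^Ndy^{1-N}$ is a global bidifferential, holomorphic for $x\neq y$.
\end{enumerate}
\end{conjecture}

\section{Differentials on a Sewn Riemann Surface}\label{sec:diff}

\subsection{The sewing scheme}
Let $\cS$ be a disjoint union of finitely many compact surfaces $\cS_a=\Omega_a/G_a$ of genus $g_a\ge1$. Here $G_a$ is a group of M\"obius maps acting freely and properly discontinuously on a domain $\Omega_a\subset\C$. If $g_a=1$ we take $\Omega_a=\C$ and $G_a=\cL_a$. If $g_a\ge2$ any such uniformisation will do, for example a Fuchsian one. For a M\"obius map $\gamma$ put $\gamma^*\phi(z)=\phi(\gamma z)\gamma'(z)^N$. We identify an $N$--differential $\phi(z)dz^N$ on $\cS_a$ with the $G_a$--invariant function $\phi$.

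Let $I$ be a non-empty finite set with an involution $i\mapsto\ibar$ without fixed points. For $i\in I$ choose a component $a(i)$ and a point $w_i\in\Omega_{a(i)}$, and put $z_i=z-w_i$. The pairs $\{i,\ibar\}$ are the edges of a graph whose vertices are the components. We assume that this graph is connected; loops and multiple edges are allowed. For $\epsilon_i=\epsilon_{\ibar}\in\C$, the sewing relation $z_iz_{\ibar}=\epsilon_i$ is the map
\[
\sigma_i(z)=w_{\ibar}+\epsilon_i/z_i .
\]
We write $p$ for the collection of all the $\epsilon_i$ and the moduli $\tau_a$ of the tori.

\begin{mydefn}\label{def:adm}
A system of Jordan domains $\cU_i\ni w_i$, with closures in $\Omega_{a(i)}$, is \emph{admissible} for $p$ if
\begin{enumerate}[(a)]
\item for each $a$, the sets $\gamma\overline{\cU}_i$, with $a(i)=a$ and $\gamma\in G_a$, are pairwise disjoint;
\item the compact set $\cB_i=\sigma_{\ibar}(\Chat\setminus\cU_{\ibar})$ lies in $\cU_i$ for each $i$.
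\end{enumerate}
Let $\cD$ be the set of $p$ for which an admissible system exists.
\end{mydefn}

\noindent
A system admissible for $p$ is admissible near $p$, so $\cD$ is open. For round discs $|z_i|<r_i$, condition (b) reads $|\epsilon_i|<r_ir_{\ibar}$. Note that $w_i\in\cB_i$, and that $\cB_i=\{w_i\}$ and $\sigma_i^*=0$ when $\epsilon_i=0$.

Put $\Shat=\cS\setminus\bigcup_i\cB_i$ and $\cA_i=\cU_i\setminus\cB_i$. If no $\epsilon_i$ vanishes, identifying $\cA_i$ with $\cA_{\ibar}$ by $\sigma_i$ gives a compact surface $\cS^{(g)}$ of genus
\[
g=1+\sum_a(g_a-1)+\tfrac12|I| .
\]

For $\phi$ holomorphic on $\cA_i$ and $m\in\Z$ let $c_i(m)=\frac1{\tpi}\oint z_i^m\phi\,dz$, where the contour winds once around $\cB_i$. Cauchy's formula gives a unique decomposition
\[
\phi=\phi_i^++\phi_i^0+\phi_i^-,\qquad \phi_i^0=\sum_{m=0}^Kc_i(m)z_i^{-m-1},
\]
with $\phi_i^+$ holomorphic on $\cU_i$, and $\phi_i^-$ holomorphic outside $\cB_i$ and $O(z^{-2N})$ at infinity. Thus $\phi_i^-$ is a holomorphic $N$--differential on $\Chat\setminus\cB_i$. The $c_i(m)$ with $m<0$ are the Taylor coefficients of $\phi_i^+$ at $w_i$, and those with $m>K$ are the coefficients of $\phi_i^-$ at infinity.

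\begin{mydefn}
A \emph{sewn differential} is a meromorphic $N$--differential on $\Shat$, with no poles in any $\overline{\cU}_i$, such that
\begin{equation}\label{eq:match}
c_i(m)=(-1)^N\epsilon_i^{\,m-N+1}c_{\ibar}(K-m)
\end{equation}
for all $i$ and all $m\ge N-1$. A \emph{seed} is a meromorphic $N$--differential on $\cS$ whose only possible pole in $\overline{\cU}_i$ is at $w_i$, of order at most $K+1$, and which satisfies \eqref{eq:match} for $N-1\le m\le K$.
\end{mydefn}

\noindent
Since $\sigma_i^*z_{\ibar}^{-m-1}=(-1)^N\epsilon_i^{N-1-m}z_i^{m-K-1}$, the equations \eqref{eq:match} with $m>K$ are equivalent to
\begin{equation}\label{eq:pm}
\phi_i^-=\sigma_i^*\phi_{\ibar}^+ .
\end{equation}
If no $\epsilon_i$ vanishes, the full set of equations says that $\phi=\sigma_i^*\phi$ on each $\cA_i$. In other words, $\phi$ is a differential on $\cS^{(g)}$. A seed is subject to only finitely many of these equations. We will show that the others can always be solved, and uniquely.

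\subsection{A contraction estimate}
Let $U\subset\Chat$ be a Jordan domain with hyperbolic metric $\rho_U|dz|$. For a holomorphic $N$--differential $h$ on $U$ put
\[
\|h\|_U=\iint_U|h(z)|\,\rho_U(z)^{2-N}\,d^2z .
\]
This norm is conformally invariant. By the mean value inequality it controls $h$ uniformly on compact sets, so the differentials of finite norm form a Banach space. A differential holomorphic near $\overline U$ has finite norm.

\begin{lemma}\label{lem:area}
\begin{enumerate}[(i)]
\item If $U_k\subset U$ are disjoint Jordan domains, then $\sum_k\|h\|_{U_k}\le\|h\|_U$.
\item Suppose that a Riemann map of $U$ onto the unit disc takes the Jordan domain $U'\subset U$ into $\{|z|<\theta\}$, where $\theta<1$. Then $\|h\|_{U'}\le\theta^N\|h\|_U$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
The Schwarz lemma gives $\rho_{U_k}\ge\rho_U$, and $2-N\le0$. This proves (i). For (ii) we may assume that $U$ is the unit disc, and by (i) that $U'=\theta U$. Then $\|h\|_{U'}=\theta^N\|h(\theta z)\|_U$. The weight $\rho_U^{2-N}$ is radial, and the mean of $|h|$ over a circle about $0$ increases with the radius. Hence $\|h(\theta z)\|_U\le\|h\|_U$. \hfill\qed

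\medskip
For a holomorphic $N$--differential $h$ on $\Chat\setminus\cB_i$ define the Poincar\'e series
\[
\Theta_ih=\sum_{\gamma\in G_{a(i)}}\gamma^*h
\]
on $\cS_{a(i)}\setminus\cB_i$, and extend it by zero to the other components. It converges absolutely and locally uniformly. Indeed, a small disc $Q$ about a point outside $G_{a(i)}\cB_i$ has disjoint translates, which avoid a closed Jordan neighbourhood $\cB'$ of $\cB_i$. By Lemma~\ref{lem:area}(i),
\begin{equation}\label{eq:theta}
\sum_\gamma\|\gamma^*h\|_Q\le\|h\|_{\Chat\setminus\cB'}<\infty .
\end{equation}

Let $\mathcal H$ be the Banach space of tuples $u=(u_i)_{i\in I}$, with $u_i$ holomorphic on $\cU_i$ and $\|u\|=\sum_i\|u_i\|_{\cU_i}<\infty$. Define
\begin{equation}\label{eq:T}
(Tu)_j=\sum_{(i,\gamma)\ne(j,1)}\gamma^*\sigma_i^*u_{\ibar}\,\Big|_{\cU_j},
\end{equation}
where $a(i)=a(j)$ and $\gamma\in G_{a(j)}$ in the sum. On the annulus $\cA_j$ we therefore have
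\begin{equation}\label{eq:split}
\sum_i\Theta_i\sigma_i^*u_{\ibar}=\sigma_j^*u_{\overline\jmath}+(Tu)_j .
\end{equation}
By compactness there is $\theta<1$ such that, for each $i$, a Riemann map of $\cU_i$ sending $w_i$ to $0$ takes $\cB_i$ into $\{|z|\le\theta\}$. It may be chosen locally uniformly in $p$. For round discs we can take $\theta=\max_i|\epsilon_i|/(r_ir_{\ibar})$.

\begin{proposition}\label{prop:T}
The operator $T$ on $\mathcal H$ satisfies $\|T\|\le\theta^N<1$.
\end{proposition}

\noindent\textbf{Proof.}
Fix $i$ with $\epsilon_i\ne0$, since the other indices contribute nothing. The domains $\gamma\cU_j$, with $a(j)=a(i)$ and $(j,\gamma)\ne(i,1)$, are disjoint and lie in $\Chat\setminus\overline{\cU}_i$. The map $\sigma_i$ takes this last domain onto the interior of $\cB_{\ibar}$. Conformal invariance and Lemma~\ref{lem:area} give
\[
\sum_{(j,\gamma)\ne(i,1)}\|\gamma^*\sigma_i^*u_{\ibar}\|_{\cU_j}
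\le\|\sigma_i^*u_{\ibar}\|_{\Chat\setminus\overline{\cU}_i}
=\|u_{\ibar}\|_{\operatorname{int}\cB_{\ibar}}
\le\theta^N\|u_{\ibar}\|_{\cU_{\ibar}} .
\]
Now sum over $i$. \hfill\qed

\begin{remark}\label{rem:compact}
The proof bounds $\|Tu\|$ in terms of the values of $u$ on the compact sets $\cB_i$. Hence $T$ may be applied term by term to a locally uniformly convergent series. By \eqref{eq:theta}, so may $\Theta_i\sigma_i^*$.
\end{remark}

\subsection{Solving the sewing equations}

\begin{theorem}\label{thm:glue}
For every $p\in\cD$ and every admissible system, the map
\begin{equation}\label{eq:seed}
\phi\longmapsto s=\phi-\sum_i\Theta_i\phi_i^-
\end{equation}
is a linear bijection from sewn differentials to seeds. It preserves the principal parts outside the $\cU_i$ and the numbers $c_i(m)$ for $0\le m\le K$. Its inverse is
\begin{equation}\label{eq:solve}
\phi=s+\sum_i\Theta_i\sigma_i^*u_{\ibar},\qquad u=\sum_{k\ge0}T^ks^+ ,
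\end{equation}
where $s^+=(s_i^+)_{i\in I}$. If $s$ depends holomorphically on $p$ and on further parameters, then so does $\phi$, jointly with the point of $\Shat$ and away from the poles.
\end{theorem}

\noindent\textbf{Proof.}
Let $\phi$ be a sewn differential. Each $\phi_i^+$ is holomorphic near $\overline{\cU}_i$, so $\phi^+\in\mathcal H$. By \eqref{eq:pm} and \eqref{eq:split}, on $\cA_j$ we have
\[
s=\phi_j^0+\phi_j^+-(T\phi^+)_j .
\]
Thus $s$ extends over $\cB_j$ with principal part $\phi_j^0$, so it is a seed, and $s^+=(1-T)\phi^+$. By Proposition~\ref{prop:T}, $\phi^+$ is the element $u$ of \eqref{eq:solve}. Hence $\phi$ is given by \eqref{eq:solve}.

Conversely, let $s$ be a seed and define $\phi$ by \eqref{eq:solve}. Then \eqref{eq:split} gives
\[
\phi_j^+=s_j^++(Tu)_j=u_j,\qquad \phi_j^0=s_j^0,\qquad \phi_j^-=\sigma_j^*u_{\overline\jmath}.
\]
So \eqref{eq:pm} holds, and $\phi$ is a sewn differential with seed $s$.

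For the last statement, keep the system $(\cU_i)$ fixed. If $u$ depends holomorphically on the parameters and $\|u\|$ is locally bounded, the partial sums of \eqref{eq:T} are holomorphic, and they are locally bounded by the proof of Proposition~\ref{prop:T}. They converge pointwise, so by Vitali's theorem they converge locally uniformly. Hence each $T^ks^+$ is jointly holomorphic. So is their sum $u$, because $\theta<1$ locally uniformly. The same argument applies to $\Theta_i\sigma_i^*u_{\ibar}$, for which the bound in \eqref{eq:theta} is at most $\|u\|$. \hfill\qed

\begin{remark}\label{rem:indep}
Written out, \eqref{eq:solve} is an iterated sum of pullbacks of the meromorphic functions $s-s_i^0$ by words in the $\sigma_i$ and the $G_a$. The terms do not involve the $\cU_i$. So the solutions for two admissible systems agree wherever both are defined.
\end{remark}

\subsection{Normalised differentials}\label{subsec:norm}
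We now give coordinates for seeds. On each component we fix a basis $\{h_{a,\nu}\}$ of the holomorphic $N$--differentials and a kernel $\Pi_a(x,y)$. For a torus these are $h_{a,1}=1$ and $\Pi_a(x,y)=P_1(x-y,\tau_a)$. For $g_a\ge2$ we take Bers' Poincar\'e series \cite{B1}. All we need is that it is an $N$--differential in $x$, is holomorphic on $\Omega_a\times\Omega_a$ for $x\notin G_ay$, and differs from $(x-y)^{-1}$ by a holomorphic function near the diagonal.

Let $s$ be a meromorphic $N$--differential on $\cS_a$, with its poles represented by inequivalent points $t_k\in\Omega_a$ and with principal parts $\sum_j\beta_{k,j}(x-t_k)^{-j-1}$. Subtracting the poles gives a unique expansion
\begin{equation}\label{eq:ML}
s(x)=\sum_\nu O_{a,\nu}\,h_{a,\nu}(x)+\sum_{k,j}\beta_{k,j}\,\frac1{j!}\partial_y^j\Pi_a(x,t_k).
\end{equation}
The constants are arbitrary if $g_a\ge2$. If $g_a=1$ they are subject only to the residue relation $\sum_k\beta_{k,0}=0$, by \eqref{eq:P1per}.

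\begin{mydefn}\label{def:moments}
Choose one index from each pair $\{i,\ibar\}$, and one sewing point $w_{i(a)}$ on each torus $\cS_a$. The \emph{moments} $\mu_1,\dots,\mu_d$ of a seed are:
\begin{enumerate}[(a)]
\item the constants $O_{a,\nu}$ of \eqref{eq:ML};
\item the $c_i(m)$ with $i\in I$ and $0\le m\le N-2$, omitting $c_{i(a)}(0)$ for each torus;
\item the $c_i(N-1)$ for the chosen indices $i$.
\end{enumerate}
The moments of a sewn differential are those of its seed.
\end{mydefn}

\noindent
The Riemann--Roch theorem on the components gives $d=(2N-1)(g-1)$. The omitted $c_{i(a)}(0)$ are determined by the residue relations, and the remaining $c_i(m)$ with $N-1\le m\le K$ by \eqref{eq:match}. Hence there is exactly one seed with prescribed moments and prescribed principal parts outside the $\overline{\cU}_i$. It is polynomial in the $\epsilon_i$, and holomorphic in the $\tau_a$ and in the positions of those poles. Theorem~\ref{thm:glue} therefore gives

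\begin{proposition}\label{prop:norm}
Let $p\in\cD$, and let $y\in\Omega_b$ lie outside all translates of the $\overline{\cU}_i$.
\begin{enumerate}[(i)]
\item There are unique sewn differentials $\Phi_1,\dots,\Phi_d$ without poles such that $\mu_{r'}(\Phi_r)=\delta_{rr'}$. If no $\epsilon_i$ vanishes, they are a basis of the holomorphic $N$--differentials on $\cS^{(g)}$.
\item For $j\ge0$ there is a unique sewn differential $\Psi_j(\cdot,y)$ with vanishing moments whose only pole is at $y$, with principal part $(x-y)^{-j-1}$. Moreover $\Psi_j=\frac1{j!}\partial_y^j\Psi_0$.
\item $\Phi_r(x)$ and $\Psi_j(x,y)$ are jointly holomorphic in $p$, $x\in\Shat$ and $y$, for $x\ne y$ on $\cS$.
\end{enumerate}
\end{proposition}

\noindent
The formula in (ii) holds because the seed of $\Psi_0$ is $\Pi_b(x,y)$ plus terms independent of $y$.

\section{Holomorphic Zhu Recursion at Any Genus}\label{sec:zhu}

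\subsection{Sewn correlation functions}
Let $V$ be any VOA. By a module we mean a graded module $W=\bigoplus_{n\ge0}W(n)$ with finite dimensional graded pieces. We write $W'$ for its contragredient. For $v$ quasi-primary of weight $N$ we have $v(m)W(n)\subset W(n+N-1-m)$ and \cite{FHL}
\begin{equation}\label{eq:adj}
\langle v(m)e',e\rangle=(-1)^N\langle e',v(K-m)e\rangle,\qquad e\in W,\ e'\in W' .
\end{equation}

Fix the components $\cS_a$. Attach a module $W_i$ to each $w_i$, with $W_{\ibar}=W_i'$, and attach modules $M_1,\dots,M_n$ to further points $y_1,\dots,y_n$ of the $\Omega_a$. All these marked points are to be distinct on $\cS$. Let $\psi$ be a conformal block on $\bigotimes_kM_k\otimes\bigotimes_iW_i$. We use only the following property of $\psi$, cf.\ \cite{Z2}. For $v$ quasi-primary of weight $N$ and each tensor $\boldsymbol e$, there is a meromorphic $N$--differential $\psi(v,x;\boldsymbol e)$ on $\cS$, with poles only at marked points, whose Laurent expansion at each marked point $t$ is
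\begin{equation}\label{eq:block}
\sum_{m\in\Z}\psi\big(v(m)_t\,\boldsymbol e\big)(x-t)^{-m-1}.
\end{equation}
Here $v(m)_t$ acts on the module at $t$. When the components are tori, products of convergent trace functions have this property for the square bracket modes \cite{Z1}.

Let $\kappa_i(l)=\sum e\otimes\overline e$ be the sum over dual bases of $W_i(l)$ and $W_{\ibar}(l)$, and put
\[
\boldsymbol\kappa=\bigotimes_{\{i,\ibar\}}\ \sum_{l\ge0}\epsilon_i^{\,l}\,\kappa_i(l).
\]
For $\boldsymbol v=v_1\otimes\dots\otimes v_n$ with $v_k\in M_k$, the genus $g$ correlation functions are the formal power series
\[
Z(\boldsymbol v)=\psi(\boldsymbol v\otimes\boldsymbol\kappa),\qquad
Z(v,x;\boldsymbol v)=\psi(v,x;\boldsymbol v\otimes\boldsymbol\kappa).
\]
For two tori and $W_1=V\cong V'$, this is the definition used in \cite{MT2,GT}.

\subsection{Formal sewn differentials}
A \emph{formal sewn differential} is a power series in the $\epsilon_i$ which satisfies \eqref{eq:match} for all $m\ge N-1$, and whose coefficients are meromorphic $N$--differentials on $\cS$ with poles only at marked points. Its seed and moments are defined by applying \eqref{eq:seed} and \eqref{eq:ML} to each coefficient. The first lemma is the standard formal sewing property of conformal blocks, cf.\ \cite{TUY,G}.

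\begin{lemma}\label{lem:formal}
$Z(v,x;\boldsymbol v)$ is a formal sewn differential.
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{eq:block}, $c_i(m)=\psi(\boldsymbol v\otimes v(m)_{w_i}\boldsymbol\kappa)$. By \eqref{eq:adj},
\[
(v(m)\otimes1)\,\kappa_i(l)=(-1)^N(1\otimes v(K-m))\,\kappa_i(l+N-1-m),
\]
where $\kappa_i(l)=0$ for $l<0$. Multiplying by $\epsilon_i^{\,l}$ and summing gives \eqref{eq:match}. \hfill\qed

\begin{lemma}\label{lem:unique}
A formal sewn differential with vanishing moments and no poles at the $y_k$ is zero.
\end{lemma}

\noindent\textbf{Proof.}
Otherwise let $f$ be a non-zero coefficient of least total degree. By \eqref{eq:match}, $f$ has $c_i(m)=0$ for $m\ge N$ and $c_i(N-1)=(-1)^Nc_{\ibar}(N-1)$. So $f_i^-=0$, and $f$ is a seed for the parameters $\epsilon_i=0$. It has vanishing moments and no poles outside the $w_i$. Hence $f=0$ by Sect.~\ref{subsec:norm}, a contradiction. \hfill\qed

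\subsection{Zhu recursion}
Let $\mu_r(v;\boldsymbol v)$ be the moments of $Z(v,x;\boldsymbol v)$. They are power series independent of $x$. As we saw above, $c_i(m)$ is obtained by inserting $v(m)$ at $w_i$. For a trace function on a torus, Zhu's genus one formula shows that $O_{a,1}$ is obtained by inserting $o(v)$. We can now state the main result.

\begin{theorem}[Holomorphic Zhu Recursion]\label{thm:main}
Let $v$ be a quasi-primary vector of weight $N\ge2$ in any VOA. For every sewing scheme of Sect.~\ref{sec:diff},
\begin{align}
Z(v,x;\boldsymbol v)={}&\sum_{r=1}^{(2N-1)(g-1)}\Phi_r(x)\,\mu_r(v;\boldsymbol v)\notag\\
&+\sum_{k=1}^n\sum_{j\ge0}\Psi_j(x,y_k)\,Z(v_1\otimes\dots\otimes v(j)v_k\otimes\dots\otimes v_n)\label{eq:main}
\end{align}
as power series in the $\epsilon_i$. The coefficients are the Taylor series of the functions of Proposition~\ref{prop:norm}, which are independent of $V$ and holomorphic throughout $\cD$.

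Suppose that the round discs $|z_i|<r_i$ embed disjointly in $\cS$, and that $x$ and the $y_k$ lie outside them, with $x\ne y_k$ on $\cS$. Then these Taylor series converge on the whole polydisc $|\epsilon_i|<r_ir_{\ibar}$.
\end{theorem}

\noindent\textbf{Proof.}
Take for $\cU_i$ small round discs whose closures avoid the $y_k$. Let $\phi$ be one of the $\Phi_r$ or $\Psi_j(\cdot,y_k)$, and expand it about $\epsilon_i=0$. Since $\cB_i$ shrinks to $w_i$, each Taylor coefficient is defined on $\cS$ minus the marked points.

The $c_i(m)$ are integrals over a fixed circle, so they may be computed term by term. By \eqref{eq:match}, $c_i(m)=O(\epsilon_i^{\,m-N+1})$. Hence each Taylor coefficient has at most a pole at $w_i$, and the Taylor series is a formal sewn differential. The series in \eqref{eq:seed} converges locally uniformly in the parameters, so the seed and the moments may also be computed term by term. Thus the Taylor series has the same moments as $\phi$, and the same principal parts at the $y_k$.

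The sum over $j$ in \eqref{eq:main} is finite. By Lemma~\ref{lem:formal}, the difference of the two sides is a formal sewn differential. Its moments vanish, and by \eqref{eq:block} it has no poles at the $y_k$. It is therefore zero by Lemma~\ref{lem:unique}.

For the last statement, the discs of any radii $r_i'<r_i$ are admissible on the polydisc $|\epsilon_i|<r_i'r_{\ibar}'$. The coefficients are holomorphic there by Proposition~\ref{prop:norm}. Now let $r_i'\to r_i$. \hfill\qed

\begin{corollary}
Suppose that the finitely many series $\mu_r(v;\boldsymbol v)$ and $Z(\cdots v(j)v_k\cdots)$ converge on a polydisc about $0$ inside that of Theorem~\ref{thm:main}. Then $Z(v,x;\boldsymbol v)$ converges there. If no $\epsilon_i$ vanishes, its sum extends to a meromorphic $N$--differential on $\cS^{(g)}$.
\end{corollary}

\begin{remark}
The recursion for a descendant $L(-1)^lv$ follows by applying $\partial_x^l$ to \eqref{eq:main}. Theorem~\ref{thm:main} does not assert that the correlation functions themselves converge for every $V$. For $C_2$--cofinite $V$ that is the theorem of \cite{G}.
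\end{remark}

\section{Holomorphic Genus Two Zhu Reduction for All Weights}\label{sec:two}
We now take two tori, with $I=\{1,2\}$, $w_a=0$ and $\sigma(z)=\epsilon/z$. The discs $\cU_a=\{|z|<r_a\}$ of Sect.~\ref{sec:review} are admissible, with $\theta=|\epsilon|/(r_1r_2)$. In particular $\Dsew\subset\cD$.

\subsection{Convergence of the inverse matrix}
For $\epsilon\ne0$ we represent a holomorphic function on $\cU_a$ by a column vector $Y_a$, where
\[
u_a(z)=\sum_{m\ge1}\epsilon^{-m/2}\,Y_a(m)\,z^{m-1}.
\]
Let $e_n$ be the $n$th unit vector. Taylor expansion on $\cS_a$ gives the correspondences
\begin{equation}\label{eq:dict}
\begin{gathered}
1\leftrightarrow\epsilon^{1/2}e_1,\qquad
\epsilon^{n/2}\big(P_{n+1}(z)-z^{-n-1}\big)\leftrightarrow\Lambda_ae_n,\\
P_1(z-y)-P_1(z)+z^{-1}\leftrightarrow-\mathbb P(y).
\end{gathered}
\end{equation}
We also have
\[
\sigma^*u_{\abar}(z)=(-1)^N\sum_{m\ge1}\epsilon^{(m+K)/2}\,Y_{\abar}(m)\,z^{-m-K-1},
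\]
and $\Theta_az^{-k}=P_k$ for $k\ge2N$. Remark~\ref{rem:compact}, \eqref{eq:split} and \eqref{eq:dict} now give
\begin{equation}\label{eq:Tmatrix}
\Theta_a\sigma^*u_{\abar}(x)=(-1)^N\,\widetilde{\mathbb R}(x)Y_{\abar},\qquad
(Tu)_a\leftrightarrow(-1)^N\Lt_aY_{\abar}.
\end{equation}
If $u$ depends holomorphically on $\epsilon$, the sums over the matrix index here converge locally uniformly for $|\epsilon|<r_1r_2$, as long as $x\in\Shat_a$. By Weierstrass' double series theorem, formal matrix multiplication therefore computes Taylor series in $\epsilon$.

\begin{theorem}\label{thm:matrix}
For $N\ge2$ and $0<|\epsilon|<r_1r_2$, the matrix $\Lt_{\abar}\Lt_a$ represents an operator of norm at most $\big(|\epsilon|/r_1r_2\big)^{2N}$. The series $\sum_k(\Lt_{\abar}\Lt_a)^k$ converges entrywise and locally uniformly on $\Dsew$. Each entry of $(\mathbbm1-\Lt_{\abar}\Lt_a)^{-1}$ is a power series in $\epsilon$ which converges to a holomorphic function on $\Dsew$.
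\end{theorem}

\noindent\textbf{Proof.}
By \eqref{eq:Tmatrix}, $T^2$ has diagonal blocks $\Lt_1\Lt_2$ and $\Lt_2\Lt_1$. The bound is then Proposition~\ref{prop:T}. The $(m,n)$ entry of $(\Lt_{\abar}\Lt_a)^k$ is $\epsilon^{(m-n)/2}$ times the coefficient of $z^{m-1}$ in $T^{2k}z^{n-1}$. It vanishes unless $m-n$ is even, and by its definition it contains no negative power of $\epsilon$. The series $\sum_kT^{2k}z^{n-1}$ converges locally uniformly in $p$ and $z$, including at $\epsilon=0$, by the proof of Theorem~\ref{thm:glue}. The result follows. \hfill\qed

\subsection{Identifying the coefficients}
Let $\alpha^a$ be a loop on $\cS_a\setminus\overline{\cU}_a$ in the class of the period $\tpi$.

\begin{theorem}\label{thm:two}
Let $N\ge2$ and $(\tau_1,\tau_2,\epsilon)\in\Dsew$. Statements about $\cS^{(2)}$ assume $\epsilon\ne0$.
\begin{enumerate}[(i)]
\item The series $\cF_b(x)$ and $\epsilon^{-m/2}\cF^\Pi(x;m)$ converge for all $x\in\Shat_1\cup\Shat_2$, and they are holomorphic in $(\tau_1,\tau_2,\epsilon,x)$.
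\item Let $H_m$ equal $\cF^\Pi(x;m)$ on $\Shat_1$ and $(-1)^N\cF^\Pi(x;K-m)$ on $\Shat_2$. Then $\cF_1,\cF_2,H_1,\dots,H_{K-1}$ is a basis of the holomorphic $N$--differentials on $\cS^{(2)}$. It is dual to the functionals
\begin{equation}\label{eq:functionals}
\frac1{\tpi}\oint_{\alpha^1}\phi\,dz,\qquad\frac1{\tpi}\oint_{\alpha^2}\phi\,dz,\qquad\epsilon^{-m/2}c_1(m)\quad(1\le m\le K-1).
\end{equation}
\item The series $\cP_{1+j}(x,y)$ converges to $\Psi_j(x,y)$ for $x\in\Shat_a$ and $y\in\cS_b\setminus\overline{\cU}_b$ with $x\neq y$. It continues holomorphically, in all the variables, to all $x\in\Shat_a$ and $y\in\Shat_b$ which are distinct on $\cS^{(2)}$. Here $y$ is lifted to $\C$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.}
Let $s$ be a seed, and let $Y_a^0$ represent $s_a^+$. By \eqref{eq:Tmatrix}, the equation $u=s^++Tu$ reads $Y_a=Y_a^0+(-1)^N\Lt_aY_{\abar}$. Hence \eqref{eq:solve} becomes
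\begin{equation}\label{eq:explicit}
\phi(x)=s(x)+\Q(x)\Big(\Lt_{\abar}Y_a^0+(-1)^NY_{\abar}^0\Big),\qquad x\in\Shat_a .
\end{equation}
Each row of the following table satisfies \eqref{eq:match} for $N-1\le m\le K$, and so is a seed. The last two columns come from \eqref{eq:dict}.
\[
{\small\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c||c|c}
s\text{ on }\cS_b&s\text{ on }\cS_{\overline b}&Y_b^0&Y_{\overline b}^0\\ \hline
1&0&\epsilon^{1/2}e_1&0\\
\epsilon^{m/2}P_{m+1}&(-1)^N\epsilon^{(K-m)/2}P_{K-m+1}&\Lambda_be_m&(-1)^N\Lambda_{\overline b}\,e_{K-m}\\
P_1(x-y)-P_1(x)&(-1)^{N+1}\epsilon^{K/2}P_{K+1}&-\mathbb P(y)&(-1)^{N+1}\Lambda_{\overline b}\,e_K
\end{array}}
\]
Substitute these in \eqref{eq:explicit}. The first row gives $\cF_b$ of \eqref{eq:Fa}. The second gives $\cF^\Pi(x;m)$ of \eqref{eq:FPi} on $\Shat_b$, and $(-1)^N\cF^\Pi(x;K-m)$ on $\Shat_{\overline b}$. The third gives \eqref{eq:Psame} and \eqref{eq:Pother}.

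Up to signs and powers of $\epsilon^{1/2}$, the first two rows are the seeds of the $\Phi_r$. The third is the seed of $\Psi_0$. With the radii fixed, $x$ stays in $\Shat_a$ when $|\epsilon|$ decreases. So these functions are holomorphic on a disc about $0$ containing the given $\epsilon$, and their Taylor series converge there. This proves (i) and the first statement of (iii).

For the second statement of (iii), let $y\in\Shat_b$. We can decrease $r_b$ until $y\notin\overline{\cU}_b$ while keeping $|\epsilon|<r_1r_2$. This does not change $\cS^{(2)}$, and $\Psi_j(\cdot,y)$ is a differential on all of $\cS^{(2)}$ with its only pole at $y$. By Remark~\ref{rem:indep} it does not depend on the new radius.

Finally, (ii) gives a basis by Proposition~\ref{prop:norm}(i). The numbers $c_1(m)$ in \eqref{eq:functionals} are those of the seed. So are the $\alpha^a$--periods, by \eqref{eq:Tmatrix}, because $P_k$ has zero $\alpha^a$--period for $k\ge2$. Duality can now be read from the table. \hfill\qed

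\medskip
Theorems~\ref{thm:matrix} and \ref{thm:two} prove parts (i)--(iii) of Conjecture~\ref{conj:GT}. Thus every coefficient in Theorem~\ref{thm:GT} is holomorphic on $\Dsew$ for every $N\ge2$. The case $N=1$ is in \cite[Sect.~5]{GT}.

\begin{remark}
Continuation in part (iii) is needed only when $x\in\cA_a$, $y\in\cA_{\abar}$ and $|xy|\le|\epsilon|$. In that case the pole at $\epsilon=xy$ limits the radius of convergence of the series.
\end{remark}

\subsection{Quasi-periodicity of the generalised Weierstrass function}

\begin{proposition}\label{prop:quasi}
Let $N\ge2$ and $0<|\epsilon|<R$. Then $\cP_1(x,y)dy^{1-N}$ is not a differential in $y$ on $\cS^{(2)}$, so Conjecture~\ref{conj:GT}(iv) is false. Instead, for $y\in\Shat_b$,
\[
\cP_1(x,y+\tpi)=\cP_1(x,y),\qquad\cP_1(x,y+\tpi\tau_b)=\cP_1(x,y)+\cF_b(x),
\]
and for $y\in\cA_1$, with $\epsilon/y\in\cA_2$,
\begin{equation}\label{eq:jump}
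\cP_1(x,y)-\Big(-\frac{\epsilon}{y^2}\Big)^{1-N}\cP_1\Big(x,\frac\epsilon y\Big)=\sum_{m=1}^{K-1}\epsilon^{-m/2}\,y^m\,H_m(x).
\end{equation}
\end{proposition}

\noindent\textbf{Proof.}
By \eqref{eq:P1per}, the first two identities hold for the seeds. Hence they hold for the sewn differentials. Since $\cF_b\ne0$, the function $\cP_1$ is not single-valued in $y$.

The two terms on the left of \eqref{eq:jump} are differentials in $x$ with the same principal part at $z_1=y$, so their difference is holomorphic. We evaluate \eqref{eq:functionals} on it. Both terms have zero $\alpha^a$--periods, because the period of $P_1(x-y)-P_1(x)$ is constant for $y\in\cU_b$ and vanishes at $y=0$.

Let $1\le m\le K-1$. The first term has $c_1(m)=0$ on circles in $\cA_1$ with $|z_1|<|y|$. By the residue theorem it has $c_1(m)=y^m$ on those with $|z_1|>|y|$. On the latter circles $|z_2|<|\epsilon/y|$, so the second term has $c_2(K-m)=0$, and hence $c_1(m)=0$. Now \eqref{eq:jump} follows from Theorem~\ref{thm:two}(ii). \hfill\qed

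\begin{remark}
No other normalisation would satisfy (iv). A meromorphic $(1-N)$--differential at genus two has a divisor of degree $2-2N\le-2$, so it cannot have just one simple pole. In particular, the weight two bidifferential of \cite[Proposition~7.4]{GT} should also be read as quasi-periodic in $y$. The same behaviour is known for Bers' kernel in the Schottky scheme \cite{T,TW1}.
\end{remark}

\section{The Optimal Genus Two Domains}\label{sec:sharp}
In this section $F$ is any one of the $2N-1$ coefficients $\cF_1$, $\cF_2$, $\epsilon^{-m/2}\cF^\Pi(\,\cdot\,;m)$ on the first torus. The results for the second torus follow by symmetry.

For $p=(\tau_1,\tau_2,\epsilon)$ with $\epsilon\ne0$, let $G(p)$ be the M\"obius group generated by the translations $\cL_1$ and by $\sigma\cL_2\sigma$. It is the image of a representation of $\Z^2*\Z^2$ which is holomorphic in $p$. For $p\in\cD$ the Klein--Maskit combination theorem \cite[Chapter~VII]{M1} applies, and has the following standard consequences. The representation is discrete and faithful. Every element which is not conjugate into a factor is loxodromic. The limit set is totally disconnected. Its complement $\Omega(p)$ is the union of the translates of $\C\setminus(\cB_1+\cL_1)$ and $\sigma\big(\C\setminus(\cB_2+\cL_2)\big)$, and $\Omega(p)/G(p)=\cS^{(2)}$.

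Let $\Dmax$ be the component of $\cD$ containing $\Dsew$, and put
\[
\cX=\{(p,x):\ p\in\Dmax,\ \epsilon\ne0,\ x\in\Omega(p)\}.
\]
This set is open. By Theorem~\ref{thm:glue}, $F$ continues to a holomorphic function on $\cX$, with $\gamma^*F=F$ for $\gamma\in G(p)$ and $F(p,\cdot)\not\equiv0$ for each $p$. The continuation does not depend on the admissible system. Indeed, the sets $\C\setminus(\cB_1+\cL_1)$ for two systems meet, so Remark~\ref{rem:indep} applies, and $\Omega(p)$ is connected.

\subsection{The radius of convergence}
Fix $\tau_1,\tau_2$, and let $\cO=\{x\in\C:\dist(x,\cL_1)>D_1/2\}$. These points lie in $\Shat_1$ for all $|\epsilon|<R$.

\begin{theorem}\label{thm:radius}
For every $N\ge2$ and all $\tau_1,\tau_2\in\HH$, the $\epsilon$--series of $F(x)$ has radius of convergence at least $R=\frac14D_1D_2$ for all $x\in\cO$, and exactly $R$ for a dense set of $x\in\cO$.
\end{theorem}

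\noindent\textbf{Proof.}
The lower bound is Theorem~\ref{thm:two}. Suppose that the radius exceeds $R$ at every point of an open subset of $\cO$. By Baire's theorem, $F$ is then holomorphic on $\{|\epsilon|<R'\}\times Q$ for some $R'>R$ and some disc $Q\subset\cO$. Let $\lambda_a\in\cL_a$ have length $D_a$. We derive a contradiction at $\epsilon_0=\frac14\lambda_1\lambda_2$, where an element of $G(p)$ becomes parabolic.

We use the following test. If $0<|\epsilon|<R$, $x\in\C\setminus\{0\}$ and
\begin{equation}\label{eq:test}
\dist(x,\cL_1\setminus\{0\})\ge\tfrac12D_1,\qquad\dist(\sigma x,\cL_2\setminus\{0\})\ge\tfrac12D_2,
\end{equation}
then $x\in\Omega(p)$. This holds because $x\notin\cB_1$ or $\sigma x\notin\cB_2$. By the parallelogram law, $\lambda_a/2$ is at distance at least $\frac{\sqrt3}2D_a$ from the lattice points other than $0$ and $\lambda_a$. So for $x$ near $\lambda_1/2$ and $\epsilon$ near $\epsilon_0$, only the points $\lambda_1$ and $\lambda_2$ need be checked in \eqref{eq:test}.

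\emph{Step 1: coordinates.} Consider the involutions $\iota_1(x)=\lambda_1-x$ and $\iota_2(x)=\sigma(\lambda_2-\sigma x)$. Each is the composite of $x\mapsto-x$ with an element of $G(p)$, and $\iota_1\iota_2\in G(p)$. The seed of $F$ has the same parity on both tori, so $F$ is even or odd. Thus $\iota_1$ and $\iota_2$ preserve $\Omega(p)$, and they preserve $F\,dx^N$ up to sign. Put
\[
\epsilon=\epsilon_0(1-t^2),\quad x=\frac{\lambda_1}2(1+\zeta),\quad\eta=\frac{\zeta+t}{\zeta-t},\quad\ell=2\log\frac{1+t}{1-t},\quad\xi=\frac{\log\eta}{\ell}.
\]
Both involutions exchange $\zeta=t$ and $\zeta=-t$. Also $\iota_1$ fixes $x=\infty$ and $\iota_2$ fixes $x=0$. Hence they act by $\eta\mapsto1/\eta$ and $\eta\mapsto e^{-\ell}/\eta$, and $\iota_1\iota_2$ acts by $\xi\mapsto\xi+1$.

\emph{Step 2: a long cylinder.} We claim that, for a large constant $A$ and all small $t>0$, the sector $A\ell\le\arg\eta\le2\pi-A\ell$ lies in $\Omega(p)$. It is invariant under $\iota_1$ and $\iota_2$, so we may assume $e^{-\ell/2}\le|\eta|\le1$. These two inequalities say that $|\sigma x-\lambda_2|\ge|\sigma x|$ and $|x-\lambda_1|\ge|x|$. They give $|\sigma x-\lambda_2|\ge D_2/2$ and $|x-\lambda_1|\ge D_1/2$. Moreover
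\[
|\zeta|=\frac{t\,|\eta+1|}{|\eta-1|}\le\frac{2t}{\sin A\ell}\le\frac1A ,
\]
so $x$ is near $\lambda_1/2$. Thus \eqref{eq:test} holds, which proves the claim.

The sector is the strip $A\le\Im\xi\le2\pi/\ell-A$. On it we have a Fourier expansion
\[
F\,dx^N=f(\xi)\,d\xi^N,\qquad f(\xi)=\sum_{n\in\Z}f_n(t)\,e^{\tpi n\xi}.
\]
The involution $\iota_1$ acts on the strip by $\xi\mapsto\tpi/\ell-\xi$. Therefore
\begin{equation}\label{eq:fourier}
f_{-n}(t)=\pm e^{-4\pi^2n/\ell}f_n(t).
\end{equation}

\emph{Step 3: the $f_n$ are holomorphic in $t^2$ near $0$.} We compute $f_n$ by integrating over $J=\im A+[-\frac12,\frac12]$. The change of variable $\zeta=t\coth(\ell\xi/2)$ is holomorphic in $(t^2,\xi)$ near $\{0\}\times J$, and it is $\zeta=1/(2\xi)$ at $t=0$. Let $J_0$ be the corresponding arc in the $x$--plane at $t=0$. It suffices to continue $F$ to a neighbourhood of $\{\epsilon_0\}\times J_0$.

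Let $\cO'$ be the set of points having a neighbourhood which lies in $\Omega(p)$ for all $\epsilon$ near $\epsilon_0$ with $|\epsilon|<R$. It is open, contains $\cO$, and is invariant under $\iota_1$. At $t=0$, for $|\Im\xi|=A$, the inequalities \eqref{eq:test} are strict when $-\frac34<\Re\xi<\frac14$. So these points lie in $\cO'$. Since $\iota_1$ is then $\xi\mapsto-\xi$, we obtain $J_0\subset\cO'$. The midpoint of $J_0$, given by $\xi=\im A$, lies in $\cO$.

Every component of $\cO$ contains a local maximum of $\dist(\cdot,\cL_1)$, which is a vertex of the Voronoi tiling. The maps $x\mapsto\pm x+\lambda$, $\lambda\in\cL_1$, permute these vertices transitively and preserve $F$ up to sign. We may therefore assume that $Q$ lies in the same component as the midpoint of $J_0$. After shrinking $Q$, there is a connected open set $Q'$, relatively compact in $\cO'$, which contains $Q$ and $J_0$.

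Choose a disc $|\epsilon-\epsilon_1|<\rho$, internally tangent to $|\epsilon|=R$ at $\epsilon_0$, so small that $F$ is holomorphic on its product with $Q'$. Expand $F=\sum_kb_k(x)(\epsilon-\epsilon_1)^k$. The functions $\frac1k\log|b_k|$ are subharmonic on $Q'$ and locally uniformly bounded above. The upper regularisation of their upper limit is subharmonic or identically $-\infty$. It is at most $-\log\rho$ on $Q'$, and strictly smaller on $Q$. By the maximum principle it is strictly smaller throughout $Q'$. Hartogs' lemma now shows that, near $J_0$, the series converges uniformly on a disc of radius greater than $\rho$. This is the required continuation.

\emph{Step 4.} Let $n>0$. Since $\ell\sim4t$, Step 3 and \eqref{eq:fourier} show that $f_{-n}$ vanishes to infinite order at $t=0$. So $f_{-n}\equiv0$, and then $f_n\equiv0$. Hence, for small $t>0$, $F$ is a constant multiple of $(\zeta^2-t^2)^{-N}$ on the connected set $\Omega(p)$. This is impossible, since $F$ is non-zero and $\cL_1$--periodic. \hfill\qed

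\subsection{The maximal analytic continuation}
The domain $\Dmax$ is strictly larger than $\Dsew$. To see this, let $|\epsilon|=R$, with $4\epsilon$ not a product of shortest vectors of $\cL_1$ and $\cL_2$. The two discs $|z_a|\le D_a/2$ then touch their translates at different points of their common boundary circle. A small deformation of that circle near those points, followed by a slight enlargement of the two discs, gives an admissible system. Our last theorem says that $F$ cannot be continued across any boundary point of $\cX$ with $\epsilon\neq0$.

\begin{theorem}\label{thm:max}
Let $\cW$ be an open ball in $\HH\times\HH\times(\C\setminus\{0\})$, and let $Q\subset\C$ be an open disc. If a holomorphic function on $\cW\times Q$ agrees with $F$ on a non-empty open subset of $\cX$, then $\cW\times Q\subset\cX$.
\end{theorem}

\noindent
The proof uses three classical results about a finitely generated, torsion-free, non-elementary Kleinian group $G$ with ordinary set $\Omega$.
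\begin{enumerate}[(a)]
\item A limit of discrete faithful representations of $G$ is discrete and faithful \cite{J}.
\item $\Omega/G$ is a finite union of hyperbolic surfaces of finite type. Each puncture gives a round disc in $\Omega$ with a parabolic fixed point on its boundary \cite{A}.
\item If these surfaces are compact, of genera $g_k$, then the conjugacy classes of quasiconformal deformations of $G$ supported on $\Omega$ form a connected complex manifold of dimension $\sum_k(3g_k-3)$. The representation varies holomorphically on it \cite{B2,Kr,M2}.
\end{enumerate}
We also use an idea of Bers \cite{B3}: a generic boundary group has no new parabolic elements.

\medskip
\noindent\textbf{Proof.}
Let $\widetilde F$ be the given function. Let $\cW_0$ be a component of $\cW\cap\Dmax$ over which $\widetilde F=F$ on some open set.

We first show that $Q\subset\Omega(p)$ for $p\in\cW_0$. A totally disconnected compact set does not disconnect a disc, so $Q\cap\Omega(p)$ is connected and non-empty. Hence $(\cW_0\times Q)\cap\cX$ is connected, and $\widetilde F=F$ on it. Loxodromic fixed points are dense in the limit set. If $Q$ met the limit set, $F(p,\cdot)$ would therefore extend holomorphically over one of them. In a coordinate in which the corresponding element is $z\mapsto qz$, with $|q|<1$, invariance reads $q^NF(qz)=F(z)$. This forces $F(p,\cdot)\equiv0$, which is false.

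It remains to prove that $\cW_0=\cW$. By (a), the representation is discrete and faithful for all $p\in\overline{\cW}_0\cap\cW$. For such $p$ the ordinary set still contains $Q$, because loxodromic fixed points vary continuously.

Suppose that $\partial\cW_0\cap\cW$ is not empty. Let $\mathcal Z\subset\cW$ be the set where $\tr^2\gamma=4$ for some $\gamma\in\Z^2*\Z^2$ not conjugate into a factor. It is disjoint from $\cW_0$, so it is a countable union of proper analytic subsets. Hence $\cW\setminus\mathcal Z$ is dense. It is also connected, since a complex line through a point outside $\mathcal Z$ meets $\mathcal Z$ in a countable set.

If $\partial\cW_0\cap\cW\subset\mathcal Z$, then $\cW_0=\cW\setminus\mathcal Z$, and the representation is discrete and faithful on all of $\cW$. But near a point of $\mathcal Z$ some non-constant function $\tr^2\gamma$ takes a value in $(0,4)$. This gives an elliptic element in a torsion-free discrete group, which is impossible. So there is a point $p_1\in\partial\cW_0\cap\cW$ outside $\mathcal Z$.

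Every parabolic element of $G(p_1)$ lies in a parabolic subgroup of rank two. If its fixed point is moved to $\infty$, the limit set is invariant under a lattice, and so meets every half plane. By (b), the quotient of the ordinary set has no punctures. It is non-empty, so it contains a compact surface of genus at least two. The manifold in (c) therefore has dimension at least three.

Normalise each deformation so that the two factors fix $\infty$ and $0$, and the first generator is $z\mapsto z+\tpi$. It is then $G(p)$ for a unique $p$, with $\tau_1,\tau_2\in\HH$ by continuity. This defines an injective holomorphic map from the manifold in (c) to $\C^3$, which must be open. Its image contains $p_1$, and hence contains some $p\in\cW_0$.

Let $\chi$ be a homeomorphism of $\Chat$ conjugating the representation at $p$ to that at $p_1$. It fixes $0$ and $\infty$. Write $\sigma_p$ and $\sigma_{p_1}$ for the two sewing maps. If $(\cU_1,\cU_2)$ is admissible for $p$, then $\big(\chi\cU_1,\ \sigma_{p_1}\chi\sigma_p\,\cU_2\big)$ is admissible for $p_1$. Thus $p_1\in\cD$. Since $\cD$ is open, it follows that $p_1\in\cW_0$, a contradiction. \hfill\qed

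\end{document}
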